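# A short proof of the stable manifold theorem for nilpotent parabolic tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cufí-Cabré and Fontich proved that a Diophantine invariant torus whose normal linear part is a parabolic Jordan block has, under a sign condition, a stable manifold that is analytic away from the torus. We give a short, self-contained proof. A rescaling turns the invariance equation into a single difference equation with analytic coefficients. We solve it by repeatedly subtracting the error from an approximate solution, and one scalar inequality gives convergence. The a posteriori, vector field and uniqueness theorems follow with little extra work.

## 1. The theorem

Let $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, $k\ge2$ and $p\ge1$. Near the torus $\{x=y=0\}\subset\mathbb R^2\times\mathbb T^d$, consider a real analytic map
$$
F(x,y,\theta)=\big(x+c(\theta)y,\quad y+a_k(\theta)x^k+A(x,y,\theta),\quad \theta+\omega+d_p(\theta)x^p+B(x,y,\theta)\big),
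$$
where
$$
A=y\,O(\|(x,y)\|^{k-1})+O(\|(x,y)\|^{k+1}),\qquad B=y\,O(\|(x,y)\|^{p-1})+O(\|(x,y)\|^{p+1}).
$$
A bar denotes the average over $\mathbb T^d$. We assume throughout that
$$
2p>k-1,\qquad \bar c>0,\qquad \bar a_k>0,\qquad \omega\text{ is Diophantine}.
$$
The last condition means that $\operatorname{dist}(\ell\cdot\omega,\mathbb Z)\ge\gamma|\ell|^{-\sigma}$ for some $\gamma,\sigma>0$ and all $\ell\in\mathbb Z^d\setminus\{0\}$.

The map may depend analytically on a parameter $\lambda$, with $\omega$ fixed. As in [1, §4.1] we work locally in the parameter, so $\lambda$ ranges over a compact set $\Lambda$ near which $F$ is analytic. Put
$$
m=k-1,\qquad q=2p-m\ge 1,\qquad r=\sqrt{\frac{\bar c\,\bar a_k}{2(k+1)}},\qquad \eta_0=-\frac{2r}{\bar c},\qquad \varphi_0=-\frac{\bar d_p}{qr}. \tag{1}
$$

**Theorem 1** ([1, Theorem 2.1]). *There are $\rho>0$, an analytic function $b(\lambda)$ and a $C^1$ map $K:[0,\rho)\times\mathbb T^d\times\Lambda\to\mathbb R^2\times\mathbb T^d$, analytic for $u>0$, such that*
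$$
K=\big(u^2+O(u^3),\quad \eta_0u^{k+1}+O(u^{k+2}),\quad \theta+\varphi_0u^q+O(u^{q+1})\big) \tag{2}
$$
*and*
$$
F\circ K=K\circ R,\qquad R(u,\theta)=(u-ru^k+bu^{2k-1},\ \theta+\omega).
$$

### Previous work

Without angles, Fontich [2] proved existence and uniqueness of the analytic stable curve, and Cufí-Cabré and Fontich [3] constructed it by the parameterization method of [4]. Theorem 1 is due to Cufí-Cabré and Fontich [1], and theirs is the only proof I know of. It follows the scheme that Baldomá, Fontich and Martín [5] used when the normal linear part is the identity. That setting was developed further in [6, 7].

The proof in [1] first computes an approximate solution. It then corrects it by a contraction argument in a product of Banach spaces with three different weights. The correction rests on four lemmas:

- a decay rate for the iterates of $R$ (Lemma 4.2, quoted from [8]);
- a bounded right inverse of $\Delta\mapsto\Delta\circ R-\Delta$ (Lemma 4.5, adapted from [3] with the proof omitted);
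- a separate Lipschitz estimate for each component of a nonlinear operator (Lemma 4.7);
- contraction and invariance of a ball (Lemma 4.11).

### What is new

The proof below needs none of these spaces, operators or lemmas, for two reasons.

1. After rescaling, the nonlinearity is $u^m$ times one analytic function. The only Lipschitz estimate needed is that this function has *some* Lipschitz constant $L$.
2. The difference operator need not be inverted. The plain iteration "subtract the error" converges, because a high power $|u|^N$ bounds the sum of all its increments. This is a one-line induction from inequality (8) below.

The plan of approximating and then correcting is retained, and Lemma 2 is the recursion of [1, Theorem 3.2], shortened by the rescaling. The individual tools are classical. See [9] for weighted rescalings and [10] for blow-ups of Jordan blocks. The invariant sector is that of Leau and Fatou, and the convergence proof is a majorant argument.

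Section 2 is the complete proof of Theorem 1. Section 3 derives Theorems 2.3–2.6 of [1] and the unstable manifold, and shows that $K$ is in fact $C^\infty$ up to $u=0$.

## 2. Proof of Theorem 1

We suppress $\lambda$. Thus functions of $\theta$ also depend on $\lambda$, coefficients such as $r$ are analytic functions of $\lambda$, and all bounds are uniform in $(\theta,\lambda)$. Analytic functions are real for real arguments.

The Diophantine condition enters only through the following standard fact.

**(SD)** *If $e(\theta)$ is analytic and $\bar e=0$, then $h(\theta+\omega)-h(\theta)=e(\theta)$ has an analytic solution $h$.*

Indeed, the Fourier coefficients of $e$ decay exponentially, and they still do after division by $\exp(2\pi i\,\ell\cdot\omega)-1$.

### Step 1. Rescaling

For $z=(\xi,\eta,\varphi)\in\mathbb C^{2+d}$ write
$$
W=\operatorname{diag}(2,k+1,q,\dots,q),\qquad u^Wz=(u^2\xi,\ u^{k+1}\eta,\ u^q\varphi).
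$$
At the point $(0,0,\theta)+u^Wz$ we have $x=O(u^2)$ and $y=O(u^3)$, so $A=O(u^{2k+1})$ and $B=O(u^{2p+1})$. Adding $m$ to the weights $2,\,k+1,\,q$ gives $k+1,\,2k,\,2p$. Hence
$$
F\big((0,0,\theta)+u^Wz\big)=(0,0,\theta+\omega)+u^W\big(z+u^mf(u,\theta,z)\big),
$$
where $f$ is analytic near $u=0$ and
$$
f(0,\theta,z)=\big(c(\theta)\eta,\ a_k(\theta)\xi^k,\ d_p(\theta)\xi^p\big).
$$

Call a map $R(u,\theta)=(U(u,\theta),\theta+\omega)$ *admissible* if $U$ is analytic near $u=0$ and $U=u-ru^k+O(u^{k+1})$. Then $(u/U)^W=I+ru^mW+O(u^{m+1})$. So there is a function $G$, analytic near $u=0$, with
$$
(u/U)^W(z+u^mf)=z+u^mG(u,\theta,z),\qquad G(0,\theta,z)=f(0,\theta,z)+rWz. \tag{3}
$$
For $K=(0,0,\theta)+u^WZ(u,\theta)$ this gives
$$
F\circ K-K\circ R=U^WE(Z),\qquad E(Z):=Z+u^mG(u,\theta,Z)-Z\circ R. \tag{4}
$$
It remains to solve $E(Z)=0$ with $Z=z_0+O(u)$, where $z_0=(1,\eta_0,\varphi_0)$.

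### Step 2. Approximate solutions

By (1) and (3), the average of $G(0,\theta,z_0)$ is
$$
\big(\bar c\eta_0+2r,\quad \bar a_k+(k+1)r\eta_0,\quad \bar d_p+qr\varphi_0\big)=0. \tag{5}
$$
Use (SD) to solve $h(\theta+\omega)-h(\theta)=G(0,\theta,z_0)$. Then
$$
U=u-ru^k,\quad P=z_0+u^mh(\theta)\qquad\text{satisfy}\qquad E(P)=O(u^{1+m}). \tag{6}
$$

**Lemma 2.** *Let $R$ be admissible. Let $P=z_0+O(u)$ be analytic near $u=0$, with $E(P)=O(u^{n+m})$ for some $n\ge1$. One can achieve $E(P)=O(u^{n+m+1})$ by adding an analytic term $O(u^n)$ to $P$ and, only if $n=m$, a term $\beta u^{2k-1}$ to $U$.*

*Proof.* Write $E(P)=u^{n+m}e(\theta)+O(u^{n+m+1})$. Add $u^nv+u^{n+m}h(\theta)$ to $P$, where $v=(v_\xi,v_\eta,v_\varphi)$ is independent of $\theta$. Set $\beta=0$ if $n\ne m$.

We have $U^n=u^n-nru^{n+m}+O(u^{n+m+1})$. The term $\beta u^{2k-1}=\beta u^{2m+1}$ changes $(u/U)^W$ by $-\beta u^{2m}W+O(u^{2m+1})$, and changes $P\circ R$ by $O(u^{2m+1})$. So the new error is still $O(u^{n+m})$, and its coefficient of $u^{n+m}$ is
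$$
e(\theta)+D_zG(0,\theta,z_0)v+nrv-\beta Wz_0+h(\theta)-h(\theta+\omega).
$$
By (SD), a choice of $h$ makes this vanish as soon as its average vanishes, that is, when
$$
\begin{aligned}
(n+2)r\,v_\xi+\bar c\,v_\eta-2\beta&=-\bar e_\xi,\\
k\bar a_k\,v_\xi+(n+k+1)r\,v_\eta-(k+1)\eta_0\,\beta&=-\bar e_\eta,\\
p\bar d_p\,v_\xi+(n+q)r\,v_\varphi-q\varphi_0\,\beta&=-\bar e_\varphi.
\end{aligned}
$$
The last equation determines $v_\varphi$ once the first two are solved.

If $n\neq m$, solve the first two for $(v_\xi,v_\eta)$. The determinant is $r^2[(n+2)(n+k+1)-2k(k+1)]$, which increases strictly with $n$ and vanishes at $n=m$.

If $n=m$, take $v_\xi=0$ and solve for $(v_\eta,\beta)$. The determinant is $2(3k+1)r\ne0$. ∎

### Step 3. Subtracting the error

Let
$$
S=\{u\in\mathbb C:\ 0<|u|<\rho,\ |\arg u|<\pi/(4m)\}.
$$
Let $\Omega$ be the set of complex $(\theta,\lambda)$ within a small distance of $\mathbb T^d\times\Lambda$. It is invariant under the rotation. The next lemma uses neither the particular form of $G$ nor the Diophantine condition.

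**Lemma 3.** *Let $R$ be admissible, let $G$ be analytic near $\{u=0,\ z=z_0\}$, and define $E$ as in (4). There is an integer $N_0$, depending only on $R$ and $G$, with the following property.*

*Suppose $P=z_0+O(u)$ is analytic near $u=0$ and $E(P)=O(u^{N+m})$ with $N\ge N_0$. Then, for small $\rho$ and $\Omega$, the equation $E(Z)=0$ has a holomorphic solution $Z=P+O(|u|^N)$ on $S\times\Omega$, real for real arguments.*

*Proof.* Choose $\Omega$ and $\varepsilon,L,r_0>0$ so that:

- $G$ is holomorphic and $L$-Lipschitz in $z$ for $|u|\le\varepsilon$, $\theta\in\Omega$, $|z-z_0|\le\varepsilon$;
- $|r|\ge r_0$ and $|\arg r|<\pi/12$ on $\Omega$.

Put $N_0=\lceil 6(L+1)/r_0\rceil$. These choices remain valid when $\Omega$ is shrunk.

*The sector.* On $S\times\Omega$ we have $|\arg(ru^m)|<\pi/3$ and
$$
\log(U/u)=-ru^m+O(u^{m+1}). \tag{7}
$$
Take $\rho$ small. The real part of (7) is then at most $-r_0|u|^m/3$. The imaginary part has modulus less than $\pi/(12m)$. Its sign is opposite to that of $\arg u$ when $|\arg u|\ge\pi/(6m)$, because there $\arg(ru^m)$ has the sign of $\arg u$ and modulus greater than $\pi/12$. Hence $R$ maps $S\times\Omega$ into itself.

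Moreover, with $t=(L+1)|u|^m\le\frac12$, we get $|U/u|^N\le e^{-2t}\le1-t$ for every $N\ge N_0$. That is,
$$
|U|^N+(L+1)|u|^{N+m}\le|u|^N. \tag{8}
$$

*The iteration.* Shrink $\Omega$ and $\rho$ so that $P$ is holomorphic and $|E(P)|\le C|u|^{N+m}$ on $S\times\Omega$ for some $C$. Shrink $\rho$ further so that $|P-z_0|+C|u|^N\le\varepsilon$. Define
$$
Z_0=P,\qquad Z_{j+1}=Z_j-E(Z_j)=Z_j\circ R-u^mG(u,\theta,Z_j).
$$
We claim that, pointwise on $S\times\Omega$,
$$
D_j:=\sum_{0\le i<j}|Z_{i+1}-Z_i|\le C|u|^N .
$$
This is trivial for $j=0$. If it holds for $j$, then $Z_0,\dots,Z_j$ stay within $\varepsilon$ of $z_0$. So $Z_{j+1}$ is defined and holomorphic, and for $1\le i\le j$,
$$
|Z_{i+1}-Z_i|\le|Z_i-Z_{i-1}|\circ R+L|u|^m|Z_i-Z_{i-1}|.
$$
Summing over $i$, adding $|Z_1-Z_0|=|E(P)|$ and using (8), we obtain
$$
D_{j+1}\le|E(P)|+D_j\circ R+L|u|^mD_j\le C\big(|u|^{N+m}+|U|^N+L|u|^{N+m}\big)\le C|u|^N.
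$$
This proves the claim.

Thus the $Z_j$ are uniformly bounded and converge pointwise to a function $Z$ with $|Z-P|\le C|u|^N$. It is holomorphic by Montel's theorem, and real for real arguments. Passing to the limit in the recursion gives $E(Z)=0$. ∎

### Conclusion

Start from (6) and apply Lemma 2 for $n=1,\dots,m$. This fixes $U=u-ru^k+bu^{2k-1}$, and with it $G$ and $N_0$. Choose $N>\max(N_0,m)$ and continue with Lemma 2 until $E(P)=O(u^{N+m})$. Lemma 3 now gives a solution $Z=z_0+O(u)$.

Since $Z-P=O(|u|^N)$ on $S\times\Omega$, Cauchy's estimates show that all derivatives of $Z-P$ of order less than $N$ tend to $0$ uniformly as $u\to0^+$. So $Z$ is $C^{N-1}$ up to $u=0$, and $N\ge2$. By (4), the map $K=(0,0,\theta)+u^WZ$ has all the properties stated in Theorem 1. ∎

## 3. The companion results

### 3.1. The a posteriori theorem

**Corollary 4** ([1, Theorem 2.3]). *Under the standing assumptions, let $\hat R$ be admissible and let $\hat K$ be analytic near $u=0$ and of the form (2). Suppose that, for some $n\ge2$,*
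$$
F\circ\hat K-\hat K\circ\hat R=\big(O(u^{n+k}),\,O(u^{n+2k-1}),\,O(u^{n+2p-1})\big).
$$
*Then $F\circ K=K\circ R$ has a solution, with $K$ as regular as in Theorem 1, such that*
$$
K-\hat K=\big(O(u^{n+1}),\,O(u^{n+k}),\,O(u^{n+2p-k})\big),\qquad R-\hat R=(\beta u^{2k-1},0).
$$
*If $n>k$, then $\beta=0$.*

*Proof.* Write $\hat K=(0,0,\theta)+u^WP$. By (4), the hypothesis says that $E(P)=O(u^{(n-1)+m})$. Run the proof above starting from $P$ and $\hat R$. It gives $Z-P=O(u^{n-1})$, and it changes $\hat R$ only if $n-1\le m$. ∎

In [1] the coefficients $r>0$, $\eta_0$, $\varphi_0$ of $\hat R$ and $\hat K$ are not prescribed. This makes no difference: averaging the coefficient of $u^m$ in $E(P)$ gives (5), which forces (1).

### 3.2. Smoothness at the torus and the unstable manifold

**Lemma 5.** *In the setting of Lemma 3, let $Z$ and $Z'$ solve $E=0$ on $(0,\rho)\times\mathbb T^d$, with $\rho$ small, and stay within $\varepsilon$ of $z_0$. If $Z-Z'=o(u^{N_0})$, then $Z=Z'$.*

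*Proof.* The function $\Delta=|Z-Z'|$ satisfies $\Delta\circ R\ge(1-Lu^m)\Delta$. By (8), the ratio $\Delta/u^{N_0}$ does not decrease along orbits of $R$, and $u\to0$ along them. The ratio tends to $0$, so it vanishes. ∎

In the proof of Theorem 1, the solutions obtained from different values $N>\max(N_0,m)$ differ by $O(u^{N_0+1})$. So they coincide near $u=0$. Each is $C^{N-1}$, and therefore **$K$ is $C^\infty$ up to $u=0$.**

For the unstable manifold, replace $r$ by $-r$ throughout, including in $\eta_0$ and $\varphi_0$. Steps 1 and 2 use only $r\neq0$ and (5), so they are unchanged. The equation $E(Z)=0$ says that the graph of $Z$ is invariant under $(u,\theta,z)\mapsto(R(u,\theta),z+u^mG)$. The inverse of this map has the same form, with admissible base map $R^{-1}$ of frequency $-\omega$. It leaves the graph of $P$ invariant to the same order, so Lemma 3 applies to it.

### 3.3. Vector fields

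Consider
$$
X=(cy,\quad a_kx^k+A,\quad \omega+d_px^p+B),
$$
where $c,a_k,d_p,A,B$ also depend analytically on $\tau=\nu t\in\mathbb T^{d'}$. Put $\vartheta=(\theta,\tau)$ and take averages over $\vartheta$. Keep the assumptions $2p>k-1$ and $\bar c,\bar a_k>0$. The Diophantine condition now reads $|\ell\cdot(\omega,\nu)|\ge\gamma|\ell|^{-\sigma}$ for $\ell\in\mathbb Z^{d+d'}\setminus\{0\}$.

**Theorem 6** ([1, Theorems 2.5 and 2.6]). *There is a map $K(u,\vartheta)$ of the form (2), as regular as in Theorem 1, such that*
$$
X(K,\tau)=DK\cdot Y,\qquad Y=(-ru^k+bu^{2k-1},\ \omega,\ \nu).
$$
*Corollary 4 also holds for this equation, with $\hat R$ replaced by an analytic field $\hat Y=(-ru^k+O(u^{k+1}),\omega,\nu)$.*

*Proof.* Let $Y=(V,\omega,\nu)$ with $V=-ru^k+O(u^{k+1})$, and let $K=(0,0,\theta)+u^WZ(u,\vartheta)$. As in Step 1,
$$
X(K,\tau)-DK\cdot Y=u^W\mathcal E(Z),\qquad \mathcal E(Z)=u^mG(u,\vartheta,Z)-DZ\cdot Y,
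$$
where $G=f-u^{-k}V\,Wz$. At $u=0$, $G$ is again given by (3).

Step 2 and (SD) hold with $Dh\cdot(\omega,\nu)$ in place of $h(\theta+\omega)-h(\theta)$, and the linear system is the same. This gives a fixed $Y$ and, for every $N$, an approximation $P$ with $\mathcal E(P)=O(u^{N+m})$.

The equation $\mathcal E(Z)=0$ says that the graph of $Z$ is invariant under the flow $\Phi_s$ of the field $(Y,u^mG)$. For $|s|\le1$ this flow has the form
$$
\Phi_s(u,\vartheta,z)=\big(R_s(u,\vartheta),\ z+u^mG_s(u,\vartheta,z)\big),
$$
with $G_s$ analytic and $R_1$ admissible. Along trajectories, $w=z-P(u,\vartheta)$ satisfies $\dot w=O(|w|+|u|^{N+m})$. By Gronwall's inequality,
$$
w(s)=O\big(|w(0)|+|u|^{N+m}\big),\qquad |s|\le1. \tag{9}
$$

Taking $w(0)=0$ and $s=1$ shows that $P$ satisfies the hypothesis of Lemma 3 for $(R_1,G_1)$. For large $N>N_0$ we obtain $Z=P+O(u^N)$ whose graph is $\Phi_1$-invariant.

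For $0\le s\le1$, the preimage of this graph under $\Phi_s$ is, for small $u>0$, the graph of a function $Z^{(s)}$. It is $\Phi_1$-invariant because $\Phi_s$ commutes with $\Phi_1$. By (9), $Z^{(s)}=P+O(u^N)$ uniformly in $s$. Lemma 5 gives $Z^{(s)}=Z$, so $\mathcal E(Z)=0$. Regularity and the a posteriori statement follow as for maps. ∎

### 3.4. Uniqueness of the stable manifold

Return to the map $F$, fix $\lambda$, and let $\mathcal M=K((0,\rho)\times\mathbb T^d)$ with $\rho$ small. As in [2, 3], the stable set is taken in $\{x>0\}$. (For odd $k$, the change $(x,y)\mapsto(-x,-y)$ gives a second branch in $\{x<0\}$.) The uniqueness proof in [1] uses successive averaging and normal form transformations to reduce to [2]. Here is a direct argument.

**Theorem 7** ([1, Theorem 2.4]). *The torus has a neighbourhood $\mathcal N$ such that every forward orbit in $\mathcal N\cap\{x>0\}$ that converges to the torus lies in $\mathcal M$.*

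*Proof.* Let $(x_j,y_j,\theta_j)$ be such an orbit.

*The ratio $y_j/x_j$ tends to $0$.* The map $F$ is a diffeomorphism near the torus. Solve $h(\theta+\omega)-h(\theta)=c-\bar c$. For fixed $i\in\mathbb Z$,
$$
x_{j+i}=x_j+c_i(\theta_j)y_j+O(x_j^2+y_j^2),\qquad c_i(\theta)=i\bar c+h(\theta+i\omega)-h(\theta).
$$
Given $T>0$, choose $i$ with $c_i\ge T$ and $c_{-i}\le-T$. Since $x_{j\pm i}>0$, we get $T|y_j|\le x_j+o(x_j+|y_j|)$. As $T$ is arbitrary, $y_j/x_j\to0$.

*The manifold $\mathcal M$ is a graph.* Write $Z=(\xi,\eta,\varphi)$. The $C^1$ map $(u,\theta)\mapsto(u\sqrt\xi,\ \theta+u^q\varphi)$ is the identity on $u=0$ and has invertible derivative there. So near the torus, $\mathcal M$ is a graph
$$
y=g(x,\theta)=x^{(k+1)/2}H(\sqrt x,\theta),\qquad H\in C^1,\quad H(0,\cdot)=\eta_0.
$$
With $\kappa=-(k+1)\eta_0/2>0$, we have $g_x=x^{m/2}(-\kappa+o(1))$ and $g_\theta=o(x^{m/2})$.

*The distance to the graph cannot decay.* Put $\delta=y-g(x,\theta)$. By invariance, $\delta\circ F$ vanishes where $\delta$ does. As $x\to0^+$ and $y/x\to0$,
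$$
\partial_y(\delta\circ F)=1+A_y-c\,(g_x\circ F)-(g_\theta\circ F)\cdot B_y=1+x^{m/2}\big(\kappa c(\theta)+o(1)\big).
$$
Let $\delta_j=\delta(x_j,y_j,\theta_j)$. Both $y_j$ and $g(x_j,\theta_j)$ are $o(x_j)$, so the mean value theorem gives
$$
\delta_{j+1}=\delta_j\big[1+x_j^{m/2}(\kappa c(\theta_j)+o(1))\big].
$$
Fix $i>0$ with $c_i\ge1$. Since $x_{j+1}/x_j\to1$ and $\theta_{j+1}-\theta_j\to\omega$, multiplying $i$ consecutive factors gives
$$
\delta_{j+i}=\delta_j\big[1+x_j^{m/2}(\kappa c_i(\theta_j)+o(1))\big].
$$
Hence $|\delta_{j+i}|\ge|\delta_j|$ for all large $j$. But $\delta_j\to0$, so $\delta_j=0$ for all large $j$, and the orbit eventually lies in $\mathcal M$.

Finally, take $\mathcal N$ so small that $F$ is injective on $\mathcal N\cup\mathcal M$ and $\mathcal M\cap\mathcal N\subset F(\mathcal M)$. By backward induction, the whole orbit lies in $\mathcal M$. ∎

## References

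[1] C. Cufí-Cabré and E. Fontich, *Invariant manifolds of maps and vector fields with nilpotent parabolic tori*, J. Differential Equations 396 (2024), 314–362. Numbering refers to arXiv:2310.05630.

[2] E. Fontich, *Stable curves asymptotic to a degenerate fixed point*, Nonlinear Anal. 35 (1999), 711–733.

[3] C. Cufí-Cabré and E. Fontich, *Differentiable invariant manifolds of nilpotent parabolic points*, arXiv:2010.02790.

[4] X. Cabré, E. Fontich and R. de la Llave, *The parameterization method for invariant manifolds I*, Indiana Univ. Math. J. 52 (2003), 283–328.

[5] I. Baldomá, E. Fontich and P. Martín, *Whiskered parabolic tori in the planar $(n+1)$-body problem*, arXiv:1812.01286.

[6] I. Baldomá, E. Fontich and P. Martín, *Invariant manifolds of degenerate tori and double parabolic orbits to infinity in the $(n+2)$-body problem*, arXiv:2401.05742.

[7] I. Baldomá, P. Martín and D. Scarcella, *Degenerate fixed points of maps in Banach spaces and lattices with decay and their invariant manifolds*, arXiv:2607.25577.

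[8] I. Baldomá, E. Fontich and P. Martín, *Gevrey estimates for one dimensional parabolic invariant manifolds of non-hyperbolic fixed points*, Discrete Contin. Dyn. Syst. 37 (2017).

[9] V. V. Kozlov and S. D. Furta, *Asymptotic Solutions of Strongly Nonlinear Systems of Differential Equations*, Springer, 2013.

[10] M. Abate, *Diagonalization of non-diagonalizable discrete holomorphic dynamical systems*, arXiv:math/9910032.
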